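\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathsf G}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Recognizing $\K$-like continua by covers of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a class of continua of dimension $\le k$ with trivial first \v Cech cohomology. We prove that a continuum is $\K$-like as soon as each of its open covers $\U$ with fewer than $4^{k+1}$ members admits a $\U$-map onto a space in $\K$. For $k=1$ four members suffice. No bound polynomial in $k$ works, even for contractible polyhedra, and without the cohomological assumption there is no bound at all. We find the exact bound for the class of graphs with first Betti number $\le r$, and show that four members suffice for a single graph only if it is a tree or a circle. This answers the questions of Banakh, Koszto{\l}owicz and Turek about higher-dimensional continua and about the figure eight.
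\end{abstract}

\maketitle

\section{Main results}

The aim of this paper is to extend to all dimensions the following theorem of Banakh, Koszto{\l}owicz and Turek \cite[Theorems 2 and 4]{BKT}, whose chainable and tree-like cases had been announced in \cite{BBRR}.

\begin{theorem}[Banakh, Koszto{\l}owicz, Turek]\label{old}
Let $\K$ be a class of tree-like continua, or let $\K=\{S^1\}$. Then every $4$-$\K$-like continuum is $\K$-like.
\end{theorem}

Continua are compact, connected and Hausdorff. Given an open cover $\U$ of a continuum $X$, a map $g$ of $X$ onto a continuum is a {\em $\U$-map} if each fiber of $g$ lies in a member of $\U$. The continuum $X$ is {\em $\K$-like} if every open cover $\U$ admits a $\U$-map onto a member of $\K$. It is {\em $n$-$\K$-like} if this holds whenever $|\U|\le n$. An {\em $\e$-map} is a map whose fibers have diameter $<\e$.

\begin{definition}
For a class $\K$ of continua, $h(\K)$ is the least positive integer $n$ such that all $n$-$\K$-like continua are $\K$-like. If there is no such $n$, we put $h(\K)=\infty$.
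\end{definition}

Two problems were left open in \cite{BKT}. Problem 1 there asks which families of graphs satisfy $h(\K)\le4$, and in particular whether the figure eight does. Problem 2 asks whether $h(\K)$ is finite for classes of $k$-dimensional (contractible) continua. We have not found later work on either of them.

As in \cite{BKT}, a continuum $Y$ is called {\em acyclic} if all maps $Y\to S^1$ are null-homotopic, that is, if $\check H^1(Y;\IZ)=0$. Put
$$n_1=4,\qquad n_k=4^{k+1}-1\quad(k\ge2).$$
Here is our main result.

\begin{theorem}\label{main}
Let $\K$ be a class of acyclic continua of dimension $\le k$. A continuum is $\K$-like if and only if it is $n_k$-$\K$-like.
\end{theorem}

The theorem covers contractible continua, spheres of dimension $\ge2$, and all connected polyhedra with first Betti number $\beta_1=0$. It goes beyond the tree-like case of Theorem~\ref{old} already for $k=1$, because an acyclic curve need not be tree-like \cite{CC}. The number $n_1=4$ is optimal, since the triod is $3$-$\{[0,1]\}$-like \cite[Theorem 5]{BKT}.

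Hemmingsen's theorem says that $\dim X\le k$ can be tested on covers with $k+2$ members. One might therefore expect a linear bound in Theorem~\ref{main}. In fact no polynomial bound is possible.

\begin{theorem}\label{lower}
For every $k\ge1$ there is a class $\K$ of contractible $k$-dimensional polyhedra with $h(\K)>\frac13\exp(\sqrt{k-1}/16)$.
\end{theorem}

Acyclicity cannot be omitted in any dimension. Together with Theorem~\ref{main}, the next result settles both readings of Problem 2 of \cite{BKT}.

\begin{theorem}\label{infinite}
For every $k\ge1$ there is a class $\K$ of connected $k$-dimensional polyhedra with $h(\K)=\infty$.
\end{theorem}

We turn to Problem 1 of \cite{BKT}. By a {\em graph} we mean a connected compact polyhedron of dimension $\le1$. Let $\G_r$ be the class of all graphs with $\beta_1\le r$, so that $\G_0$ is the class of trees.

\begin{theorem}\label{rank}
For every $r\ge0$, the number $h(\G_r)$ is the least $n\ge4$ such that $\binom{n-1}2>r$. In particular, $h(\G_r)=4$ if and only if $r\le2$.
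\end{theorem}

Single graphs behave differently. Let $c(G)$ be the sum of $\beta_1(G)$ and the number of end points of $G$.

\begin{theorem}\label{single}
Let $\K$ be a family of graphs. Suppose that $c(G)$, $G\in\K$, has a maximum $c$, attained at a graph that is not a tree. Then $h(\K)\ge2c+2$.
\end{theorem}

A graph that is neither a tree nor a circle has $c(G)\ge2$. So Theorems~\ref{old} and~\ref{single} give the following.

\begin{corollary}
For a graph $G$ we have $h(\{G\})\le4$ if and only if $G$ is a tree or a circle. For every other graph, including the figure eight, there is a metric continuum that is $5$-$\{G\}$-like but not $\{G\}$-like.
\end{corollary}

We do not determine the optimal bound in Theorem~\ref{main} for $k\ge2$, and we do not classify arbitrary families of graphs; see Section~\ref{open}.

Two classical facts will be used repeatedly. First, by Hemmingsen's theorem \cite[1.6.9]{En}, if the members of $\K$ have dimension $\le k$ and $n\ge k+2$, then every $n$-$\K$-like continuum has dimension $\le k$. Second, by a theorem of Eilenberg \cite{Ei}, for each compact polyhedron $X$ there is $\e>0$ such that every $\e$-map of $X$ onto a polyhedron has a left homotopy inverse. Such a map is injective on homology.

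\section{Proof of Theorem~\ref{main}}

In \cite{BKT} a fine cover is encoded by a coloring with four colors, and a $\U$-map is then replaced by a map to a different space. We also use colorings, but choose them periodic. This forces the $\U$-map itself to have small fibers.

By an {\em $n$-labelling} of a simplicial complex $\Lambda$ we mean an injective map
$$v\mapsto(\chi(v),a(v))\in\{1,\dots,n\}\times\IZ^m$$
on its vertices such that, for equal or adjacent $v,w$, the difference $a(w)-a(v)$ depends only on the pair $(\chi(v),\chi(w))$. The open star of $v$ is denoted by $\St(v)$.

\begin{lemma}\label{lift}
Let $\Lambda$ be an $n$-labelled complex and $\varphi:X\to|\Lambda|$ a map from a continuum. Put $O_v=\varphi^{-1}(\St(v))$, $U_i=\bigcup_{\chi(v)=i}O_v$ and $\U=\{U_1,\dots,U_n\}$. If $g$ is a $\U$-map of $X$ onto an acyclic continuum $Y$, then each fiber of $g$ lies in a single set $O_v$.
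\end{lemma}

\begin{proof}
Adjacent vertices of the same color would have the same label. Hence the sets $O_v$ with $\chi(v)=i$ are pairwise disjoint. Let $a_i:U_i\to\IZ^m$ be the locally constant function equal to $a(v)$ on each such $O_v$. On $U_i\cap U_j$ the function $a_j-a_i$ is a constant $c_{ij}$.

The open sets $V_i=Y\setminus g(X\setminus U_i)$ cover $Y$. Take a partition of unity $(\lambda_j)$ on $Y$ with $\operatorname{supp}\lambda_j\subseteq V_j$, and define a continuous map $F:X\to\IR^m$ by
$$F(x)=\sum_j\lambda_j(g(x))\,a_j(x).$$
If $g(x)=y\in V_i$, then
\begin{equation}\label{eqF}
F(x)=a_i(x)+\sum_{j:\lambda_j(y)>0}\lambda_j(y)\,c_{ij}.
\end{equation}
Thus $F \bmod \IZ^m$ is constant on the fibers of $g$ and induces a map $Y\to\IR^m/\IZ^m$. Since $Y$ is acyclic, this map has a continuous lift $\tilde F:Y\to\IR^m$.

The function $F-\tilde F\circ g$ is continuous and $\IZ^m$-valued, so it is constant. Therefore $F$ is constant on each fiber $g^{-1}(y)$. By \eqref{eqF}, so is $a_i$ when $y\in V_i$. As the labelling is injective, the fiber lies in one set $O_v$.
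\end{proof}

\begin{lemma}\label{model}
Let $\W$ be an open cover of a continuum $X$ with $\dim X\le k$. There are an $n_k$-labelled complex $\Lambda$ and a map $\varphi:X\to|\Lambda|$ such that the sets $\varphi^{-1}(\St(v))$ refine $\W$. For $k=1$, the complex $\Lambda$ is $1$-dimensional and its vertices have degree $3$.
\end{lemma}

\begin{proof}
Map $X$ canonically to the nerve $N$ of a finite open refinement of $\W$ of order $\le k+1$. It suffices to find a map $\psi:|N|\to|\Lambda|$ such that the preimage of every open star lies in an open star of $N$.

Let $k\ge2$ and $m=2k+1$. Take for $\Lambda$ the Freudenthal triangulation of $\IR^m$. Its vertex set is $\IZ^m$, and adjacent vertices differ by a vector in $\pm\{0,1\}^m$. Put $a(v)=v$ and, as in the construction of triangulated tori by K\"uhnel and Lassmann \cite{KL},
$$\chi(v)=\sum_{j=1}^m2^{j-1}v_j \pmod{2^{m+1}-1}.$$
On $\pm\{0,1\}^m$ the sum takes each integer value from $-(2^m-1)$ to $2^m-1$ exactly once. So we have a labelling with $2^{m+1}-1=n_k$ colors. The stars of $\Lambda$ are uniformly bounded, so an embedding $|N|\to\IR^m$ followed by a large dilation serves as $\psi$.

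Let $k=1$. Take for $\Lambda$ the maximal abelian cover of the complete graph $K_4$. Its vertices are the pairs $(i,a)\in\{1,2,3,4\}\times\IZ^3$. Its edges join $(4,a)$ to $(1,a)$, $(2,a)$ and $(3,a)$, and join
$$(1,a)\text{ to }(2,a+e_1),\qquad(2,a)\text{ to }(3,a+e_2),\qquad(3,a)\text{ to }(1,a+e_3).$$
The identity map is a $4$-labelling.

Let $1,\dots,s$ be the vertices of $N$. Let $T_j$ be the subgraph of $\Lambda$ spanned by all $(i,a)$ with
$$a\in\{(j,t,0):1\le t\le s\}\cup\{(t,j,1):1\le t\le s\}.$$
These subgraphs are connected and pairwise disjoint. For $j<l$, an edge $e_{jl}$ joins $T_j$ to $T_l$, because $(j,l,0)$ and $(j,l,1)$ differ by $e_3$. Let $\psi$ send the vertex $j$ into $T_j$ and the edge $jl$ to a path in $T_j\cup e_{jl}\cup T_l$. Then $\psi^{-1}(\St(v))\subseteq\St(j)$ for $v\in T_j$. The preimages of all other stars are empty.
\end{proof}

Now let $\K$ be as in Theorem~\ref{main} and let $X$ be $n_k$-$\K$-like. Since $n_k\ge k+2$, we have $\dim X\le k$. Given an open cover $\W$ of $X$, apply Lemma~\ref{model} and form the cover $\U$ of Lemma~\ref{lift}. There is a $\U$-map of $X$ onto a member of $\K$, and by Lemma~\ref{lift} it is a $\W$-map. So $X$ is $\K$-like. The converse is trivial.

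\section{Proof of Theorem~\ref{lower}}

Fix $k$ and a positive integer $n\le\frac13\exp(\sqrt{k-1}/16)$. If there is no such $n$, the theorem is trivial; otherwise $k\ge4$. We construct a class $\K$ and a polyhedron $X$, both independent of $n$, such that $X$ is $n$-$\K$-like but not $\K$-like. Euclidean spaces carry the maximum norm in this section, and $S=\partial[0,40]^k$.

The method of the first lemma is due to Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. They bound Morse indices by combining an entropy term, a logarithmic barrier and a trace estimate. Their hypothesis concerns the total number of vertices, whereas we need a version in which only the degrees are bounded.

\begin{lemma}\label{morse}
Triangulate $S$ by simplices of diameter $\le1$, and partition the vertices into classes of diameter $\le2$. Let $Q$ be the graph of classes, two classes being adjacent if they contain adjacent vertices. Then some vertex of $Q$ has degree $\ge n$.
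\end{lemma}

\begin{proof}
Suppose that all degrees are $<n$. Let $d$ be the path metric of $Q$, let $\Delta$ be the simplex of probability vectors on the vertices of $Q$, and put $\gamma=\log 2n$. For $\mu\in\Delta$ define
$$E(\mu)=\sum_{u,v}\mu_u\mu_v\,d(u,v),\qquad \Ent(\mu)=-\sum_v\mu_v\log\mu_v,\qquad F=2\gamma E-\Ent.$$
Given $\mu$, choose a vertex $o$ with $\sum_v\mu_vd(o,v)\le E(\mu)$. At most $n^j$ vertices are at distance $j$ from $o$, so Jensen's inequality gives
$$\Ent(\mu)-\gamma E(\mu)\le\log\sum_ve^{-\gamma d(o,v)}\le\log2.$$
Consequently, on $\Omega=\{F<2\gamma\}$ we have
\begin{equation}\label{eqE}
\gamma E<2\gamma+\log2,\quad\text{and in particular}\quad E<3.
\end{equation}

Choose a point $\rho(v)$ in each class $v$, and put $b(\mu)=\sum_v\mu_v\rho(v)$. Since $|\rho(u)-\rho(v)|\le5d(u,v)$, for $\mu\in\Omega$ the point $b(\mu)$ is within $15$ of $\rho(o)\in S$. So $b(\Omega)$ misses the center of the cube.

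Sending each vertex to its class defines a piecewise affine map $q:S\to\Delta$. Its image lies in $\Omega$, because $E<1$ there. The map $b\circ q$ is within $2$ of the inclusion of $S$. Hence $q$ induces a nonzero homomorphism $H_{k-1}(S)\to H_{k-1}(\Omega)$. Pushing $q$ slightly towards the barycenter, we may assume that $q(S)$ lies in the interior of $\Delta$.

On this interior consider
$$\Phi(\mu)=F(\mu)-\eta\sum_v\log\mu_v+L(\mu),$$
where $\eta>0$ is small and $L\ge0$ is a small generic affine function. Then $\Phi\ge F$ is a Morse function that tends to $+\infty$ at $\partial\Delta$, and $\Phi<2\gamma$ on $q(S)$. For a suitable regular value $t<2\gamma$, the compact manifold $P=\{\Phi\le t\}$ satisfies $q(S)\subseteq P\subseteq\Omega$. Thus $H_{k-1}(P)\ne0$. By \cite[Theorem 3.5]{Mi}, $\Phi$ has a critical point $\mu\in P$ of index $k-1$.

Choose $o$ for this $\mu$, and put $\kappa(u,v)=\frac12\big(d(o,u)+d(o,v)-d(u,v)\big)$. Then $0\le\kappa(u,v)\le\min\{d(o,u),d(o,v)\}$. On a tangent vector $\xi$, for which $\sum_v\xi_v=0$, the Hessian of $\Phi$ at $\mu$ is at least
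$$\sum_v\frac{\xi_v^2}{\mu_v}+4\gamma\sum_{u,v}\xi_u\xi_v\,d(u,v)=\sum_v\frac{\xi_v^2}{\mu_v}-8\gamma\sum_{u,v}\xi_u\xi_v\,\kappa(u,v).$$
Therefore the symmetric matrix $\big(\sqrt{\mu_u\mu_v}\,\kappa(u,v)\big)$ has at least $k-1$ eigenvalues greater than $1/(8\gamma)$. The sum of the squares of its eigenvalues is
$$\sum_{u,v}\mu_u\mu_v\,\kappa(u,v)^2\le\sum_{u,v}\mu_u\mu_v\,d(o,u)\,d(o,v)\le E(\mu)^2.$$
By \eqref{eqE}, we get $k-1\le64(2\gamma+\log2)^2<256\log^2(3n)$. This contradicts the choice of $n$.
\end{proof}

Let $\Sigma$ be the union of the boundaries of all unit lattice cubes in $[0,40]^k$, let $B=[-1,41]^k$, and put
$$X=(B\times\{0\})\cup(\Sigma\times[0,1]).$$
We identify $B$ with $B\times\{0\}$. Clearly $X$ is a contractible $k$-dimensional polyhedron.

From now on chains have coefficients in $\IZ/2$, and $|z|$ is the support of a chain $z$. For a finite simplicial complex $Y$ of dimension $\le k$, let $Z(Y)$ be the set of $(k-1)$-cycles all of whose simplices are faces of at least three $k$-simplices. Let $\delta(Y)$ be the number of pairs of elements of $Z(Y)$ with disjoint supports. This number is invariant under subdivision and does not increase on passing to a subcomplex.

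The set $Z(X)$ consists exactly of the $(k-1)$-cycles in $\Sigma$. Indeed, the union of the relevant simplices contains $\Sigma$ and lies in $\Sigma\cup(\Sigma^{(k-2)}\times[0,1])$. The latter complex has dimension $k-1$ and deformation retracts onto $\Sigma$.

Let $\K$ be the class of underlying spaces of contractible $k$-dimensional finite complexes $Y$ with $\delta(Y)<\delta(X)$. The next lemma shows that $X$ is not $\K$-like.

\begin{lemma}\label{rigid}
Let $\e=1/10$. If $X$ has an $\e$-map $g$ to a finite complex $Y$ of dimension $\le k$, then $\delta(Y)\ge\delta(X)$.
\end{lemma}

\begin{proof}
After subdividing, approximating, and passing to the image, we may assume that $g$ is simplicial and onto, and that the preimage $\hat\sigma$ of each closed simplex $\sigma$ has diameter $<\e$.

A cycle $z\in Z(X)$ bounds a unique sum $a_z$ of unit cubes of $[0,40]^k$. Let $b_z$ be the sum of the other unit cubes of $B$, and let $c_z=z\times[0,1]$. Each of these three chains has boundary $z$, up to a chain at distance $1$ from $\Sigma$. Let $m_z$ be the sum of the $k$-simplices that occur in at least two of $g_\#a_z$, $g_\#b_z$, $g_\#c_z$. Define
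$$z^*=g_\#z+\partial m_z.$$
If $\sigma$ occurs in $m_z$, then $\hat\sigma$ meets two of the supports $|a_z|,|b_z|,|c_z|$, and so lies within $2\e$ of $|z|$. It follows that $g^{-1}(|z^*|)$ lies within $2\e$ of $|z|$.

We claim that $z^*\in Z(Y)$. Let $f$ be a simplex of $z^*$, and let $s$ be its coefficient in $g_\#z$. Since $\hat f$ is close to $|z|$, the coefficient of $f$ in the boundary of each of $g_\#a_z$, $g_\#b_z$, $g_\#c_z$ is also $s$. Suppose that $f$ is a face of exactly two $k$-simplices. In each of the three chains their coefficients differ by $s$, so the same is true of the majority chain $m_z$. Thus $f$ has coefficient $s$ in $\partial m_z$. This conclusion also holds if $f$ is a face of one $k$-simplex or of none. In all these cases $f$ does not occur in $z^*$, and the claim follows.

Next, $z^*$ determines $z$. Let $\pr:X\to\IR^k$ be the projection. Define $\rho:Y\to\IR^k$ to be affine on simplices, with $\rho(y)\in\pr(g^{-1}(y))$ for each vertex $y$. Then $\rho\circ g$ is within $\e$ of $\pr$, and $\rho(|m_z|)$ lies within $3\e<1/2$ of $\Sigma$. Hence, for the center $p$ of any unit cube, $\rho_\#z^*$ is homologous to $z$ in $\IR^k\setminus\{p\}$. These homology classes determine $a_z$, and therefore $z$.

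Finally, disjoint supports in $\Sigma$ are at distance $\ge1>4\e$. So the injection $z\mapsto z^*$ preserves disjointness of supports.
\end{proof}

It remains to show that $X$ is $n$-$\K$-like. Let $\U=\{U_1,\dots,U_n\}$ be an open cover of $X$. Triangulate $S$ with mesh $\le1$, so finely that each vertex $v$ can be given a color $\chi(v)$ with its closed star contained in $U_{\chi(v)}$. We now fold this colored complex, in the manner of Stallings \cite{St}.

Let $R$ be the complete graph on $\{1,\dots,n\}$ with one pendant edge added at each vertex. Extend $\chi$ to a map $\theta$ from the $1$-skeleton of $S$ to $R$. An edge with ends of different colors is mapped linearly onto an edge. An edge with ends of the same color is folded in half onto the corresponding pendant edge. The preimage of each point of $R$ lies in a member of $\U$.

Call vertices $v,w$ equivalent if $\theta$ takes some edge path from $v$ to $w$ to a null-homotopic loop. Equivalent vertices have the same color, and adjacent vertices of the same color are equivalent. If two vertices of the same color are adjacent to equivalent vertices, they are equivalent as well. So in the graph of classes every degree is $<n$. By Lemma~\ref{morse}, there are equivalent vertices $v,w$ with $|v-w|>2$.

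Let $\alpha:[0,1]\to S$ be an edge path witnessing this equivalence. Lift $\theta\circ\alpha$ to the universal cover of $R$. We get a piecewise linear finite-to-one map $\tau$ of $[0,1]$ onto a finite tree $T$, with $\tau(0)=\tau(1)$. Each set $\alpha(\tau^{-1}(t))$ lies in a member of $\U$. By compactness, this property survives small perturbations of $\alpha$. So we may replace $\alpha$ by a piecewise linear embedding into $B$ with the same end points. Let $J$ be its image, and let $\pi:X\to Y$ be the quotient map that collapses each set $\alpha(\tau^{-1}(t))$ to a point. Then $\pi$ is a $\U$-map.

Triangulate $X$ and $T$ so that $\tau\circ\alpha^{-1}:J\to T$ is simplicial. The space $Y$ arises from $X$ by linear identifications of edges and vertices of $J$. Hence the second barycentric subdivision descends to a triangulation of $Y$, for which $\pi$ is bijective on simplices of dimension $\ge2$. The complex $Y$ is contractible, because $Y\simeq Y/T=X/J\simeq X$.

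Since $k\ge4$, the chain map $\pi_\#$ is a bijection of $Z(X)$ onto $Z(Y)$, and $|\pi_\#z|=\pi(|z|)$. So no new disjoint pairs appear. On the other hand, the boundaries of two unit cubes of $[0,40]^k$ containing $v$ and $w$ are disjoint in $X$, while their images meet. Thus $\delta(Y)<\delta(X)$ and $Y\in\K$, which completes the proof.

\section{Proof of Theorem~\ref{infinite}}

We construct polyhedra $X_m$, $m\ge3$, each with $m+1$ marked points, such that identifying any two marked points gives the same polyhedron $Y_m$. Put $\K=\{Y_m:m\ge3\}$. In a cover of $X_m$ by $m$ sets, two marked points lie in a common member, so $X_m$ is $m$-$\K$-like. It will suffice to show that, for small $\e$ depending only on $m$, there is no $\e$-map $g$ of $X_m$ onto any $Y_l$.

\smallskip
{\em The case $k=1$.} Let $X_m$ consist of two vertices $u,v$, of $m$ edges joining them, and of $m+1$ pendant edges at $u$, whose free ends are marked. All edges have length $1$. The graph $Y_l$ has two branch points and $2l$ edges, exactly $l$ of which join the branch points.

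Let $N_u,N_v$ be the closed balls of radius $1/4$ about $u,v$, and let $\e<1/10$ be so small that neither ball has an $\e$-map into an arc. Then each of the disjoint continua $g(N_u)$, $g(N_v)$ contains exactly one branch point of $Y_l$. Let $C$ be their union. Each edge of $Y_l$ contains at most one component of $Y_l\setminus C$. Each edge joining the branch points contains a {\em crossing} component, that is, one whose closure meets both $g(N_u)$ and $g(N_v)$.

For an edge $e$ of $X_m$, let $e^\circ$ be the closure of $e\setminus(N_u\cup N_v)$. The $2m+1$ sets $g(e^\circ)\setminus C$ are nonempty, pairwise disjoint and closed in $Y_l\setminus C$, and they cover it. Hence $2l\ge2m+1$.

A crossing component $D$ lies in $g(e^\circ)$ for an edge $e$ from $u$ to $v$. Write $e^\circ=[\frac14,\frac25]\cup[\frac25,\frac35]\cup[\frac35,\frac34]$. The connected set $\overline D$ meets the disjoint images of the two outer segments, so it meets the image of the middle one. That image is connected and misses $C$, so it lies in $D$. Thus each $e$ accounts for at most one crossing component, and $l\le m$. This is a contradiction.

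\smallskip
{\em The case $k\ge2$.} Let $T_m$ be a star with $m+1$ legs, with a circle attached at the tip of each leg. The tips are marked. Let $M_m$ be the sphere $S^{k-1}$ with a $k$-cell attached by a map whose degree is the $m$-th prime. Put $X_m=T_m\vee M_m$. Then $Y_m=T_m'\vee M_m$, where the graph $T_m'$ has no $m+1$ pairwise disjoint simple closed curves.

By Eilenberg's theorem, $g$ is injective on integral homology if $\e$ is small. Comparing torsion gives $l=m$. The images of the $m+1$ circles are pairwise disjoint continua, and each carries an element of infinite order in $H_1(Y_m)$. Since $H_1(M_m)$ is finite, each of them contains a simple closed curve of $T'_m$. This is again a contradiction.

\section{Proof of Theorem~\ref{rank}}

We begin with the lower bound. Suppose that $\binom{n-1}2\le r$. Every $n$-element open cover $\U$ of a curve has an open shrinking of order $\le2$. This yields a $\U$-map onto a subcontinuum of the complete graph $K_n$, and $\beta_1(K_n)=\binom{n-1}2$. So every curve is $n$-$\G_r$-like. By Eilenberg's theorem, a bouquet of $r+1$ circles is not $\G_r$-like. Also $h(\G_0)\ge4$, by \cite[Theorem 5]{BKT} and \cite{CC}.

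For the upper bound, fix $n\ge4$ with $\binom{n-1}2>r$. Combinatorial graphs below have no loops or multiple edges. A coloring of the vertices by $1,\dots,n$ is {\em folded} if distinct vertices at distance $\le2$ have different colors. A path is {\em reduced} if it never backtracks. Each path {\em spells} the sequence of colors of its vertices. For a folded coloring, a path is determined by this word and any one of its vertices, together with the position of that vertex.

The next lemma uses the idea of Arzhantseva and Ol'shanskii \cite{AO} that a random word cannot be read in a small folded graph of low rank.

\begin{lemma}\label{random}
Every finite graph $\Gamma_0$ with degrees $\le3$ has a subdivision $\Gamma$ with a folded coloring such that, for some $\ell\ge1$:
\begin{enumerate}
\item[(a)] distinct reduced paths of length $\ell$ in $\Gamma$ spell distinct words;
\item[(b)] the word along a subdivided edge of $\Gamma_0$ is not spelled by a path in any connected graph $Z$ with a folded coloring that has $\beta_1(Z)\le r$, at most $2r$ vertices of degree $\ge3$, and at most $3r\ell$ edges.
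\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide each edge into $N$ edges, where $N$ is large, and put $\ell=\lfloor\sqrt N\rfloor$. Give each original vertex the color $1$, and give its neighbors distinct colors from $\{2,3,4\}$. Along each subdivided edge, color the remaining vertices one after another, choosing uniformly among the $n-2$ colors different from the previous two.

The last four of these vertices are instead colored so as to make the coloring folded. This is possible: to complete $a\,b\,w\,x\,y\,z\,c\,d$, choose $w\notin\{a,b,d\}$, put $z=w$ if $w\ne c$, and choose the remaining letters in the order $z,x,y$. Each choice excludes at most three colors.

There are $O(N^2)$ pairs of reduced paths of length $\ell$, and these paths are embedded. If distinct paths $(x_i)$ and $(y_i)$ spell the same word, then $x_i\ne y_i$ for all $i$. For all but $O(1)$ indices, both $x_i$ and $y_i$ are colored at random, and equality of their colors prescribes the color of the one that is colored later. Each vertex occurs in at most two of these equations. So the probability of this event is $O(2^{-\ell/2})$, and (a) holds with probability tending to $1$.

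Now fix $Z$ as in (b). Its degrees are at most $n-1$; call a vertex {\em full} if its degree is $n-1$. Not all vertices are full, since otherwise $\beta_1(Z)\ge1+n(n-3)/2=\binom{n-1}2$.

We claim that every directed edge $e$ extends to a reduced path ending at a vertex that is not full. Suppose not, and let $D$ be the set of directed edges on reduced paths beginning with $e$. Each edge of $D$ has $n-2$ successors, all in $D$, and every directed edge has at most $n-2$ predecessors. By counting, $D$ is also closed under taking predecessors. Since $n-2\ge2$, it follows that $D$ contains all directed edges incident to the head of any of its edges. As $Z$ is connected, all vertices are then full, a contradiction.

At most $2rn$ directed edges have a full head, so a shortest such extension adds at most $2rn$ edges. Consequently, wherever we are in $Z$, with probability at least $n^{-2rn-1}$ the next $2rn+1$ random letters cannot be spelled. The probability that the word of a given subdivided edge is spelled from a given vertex of $Z$ is therefore at most $\exp(-\Omega(N))$. There are only $\exp(O(\ell\log\ell))$ choices of the colored graph $Z$ and the starting vertex. So (b) also holds with probability tending to $1$.
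\end{proof}

Let $X$ be $n$-$\G_r$-like and let $\W$ be an open cover of $X$. Then $\dim X\le1$. By Lemmas~\ref{model} and~\ref{random}, there is a map of $X$ to a colored graph $\Gamma$ as above such that the preimages $O_v$ of the open stars refine $\W$. Write $\chi$ for the coloring, and put $U_i=\bigcup_{\chi(v)=i}O_v$. Take a $\{U_1,\dots,U_n\}$-map $g$ of $X$ onto a graph $Y$ with $\beta_1(Y)\le r$.

Triangulate $Y$ finely and color its vertices so that $g^{-1}(\St(y))\subseteq U_{\chi(y)}$. As long as two distinct vertices of the same color are at distance $\le2$, identify them, discarding loops and repeated edges. Each step removes one vertex and at least one edge. We end with a graph $\bar Y$ that has a folded coloring and $\beta_1(\bar Y)\le r$. For a vertex $z$ of $\bar Y$, let $V_z$ be the union of the sets $g^{-1}(\St(y))$ over all $y$ identified to $z$.

The nonempty sets $V_z\cap O_v$ with $\chi(z)=\chi(v)$ form an open cover of $X$ of order $\le2$ that refines $\W$. Its nerve $L$, with vertices $(z,v)$, is a connected graph; it plays the role of the space $L$ in the proof of \cite[Theorem 3]{BKT}. The projections $L\to\bar Y$ and $L\to\Gamma$ preserve colors and adjacency. They are locally injective, because both colorings are folded. The canonical map $X\to L$ is a $\W$-map onto its image, so it suffices to prove that $\beta_1(L)\le r$.

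We may assume that $L$ has a cycle. Repeatedly deleting vertices of degree $1$, we obtain a subgraph $L'$ with $\beta_1(L')=\beta_1(L)$ and all degrees $\ge2$. Its image $Y'\subseteq\bar Y$ also has all degrees $\ge2$, and $\beta_1(Y')\le r$. Hence $Y'$ is a cycle, or it consists of at most $3r$ unbranched paths between at most $2r$ branch vertices. Call an edge of $Y'$ {\em long} if it lies on a reduced path of length $\ell$ whose inner vertices have degree $2$ in $Y'$. At most $3r\ell$ edges are not long.

A long edge has exactly one lift to $L'$. Indeed, every lift extends to a lift of the whole path of length $\ell$, and the projection of that lift to $\Gamma$ is determined by (a).

Let $s$ be the number of long edges. Delete them from $Y'$ and delete their lifts from $L'$, keeping all vertices, to get $Y''$ and $L''$. The graph $L''$ is a forest. Otherwise, going round a cycle of $L''$ would give a reduced path in $\Gamma$ that traverses a whole subdivided edge. The word of that edge would be spelled in a component of $Y''$, contrary to (b). Finally, $L''$ maps onto $Y''$, so their numbers of components satisfy $\beta_0(L'')\ge\beta_0(Y'')$. Therefore
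$$\beta_1(L')=s+1-\beta_0(L'')\le s+1-\beta_0(Y'')\le\beta_1(Y')\le r.$$

\section{Proof of Theorem~\ref{single}}

Let $G\in\K$ have $\beta_1(G)=r\ge1$ and $e$ end points, where $r+e=c$. Let $W$ be the wedge of $r$ circles and $e$ arcs, each arc being attached at one of its ends.

The graph $W$ is $\{G\}$-like; all $\{G\}$-like graphs were determined by Kato and Ye \cite{KY}. To check this case directly, choose a tree $T\subseteq G$ with $G/T\cong W$. Map a small neighborhood of the wedge point onto $T$, and the rest of $W$ homeomorphically onto $G\setminus T$. It is therefore enough to find a continuum that is $(2c+1)$-$\{W\}$-like but not $\K$-like.

We use the pseudo-arc $P$. By Bing's results on opposite end points \cite{Bi}, if $x,y\in P$ lie in different composants, then for each $\e>0$ there is an $\e$-map of $P$ onto $[0,1]$ sending $x$ to $0$ and $y$ to $1$. Composants are dense, so for any given $x$ the point $y$ can be found in any nonempty open set.

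Choosing $y$ close to $x$ and identifying $0$ with $1$, we see that $P$ is circle-like. So is a one-point union of two pseudo-arcs: take the common point as $x$ in both, and identify the two far ends. These are special cases of a theorem of Burgess \cite{Bu}.

Take pseudo-arcs $B_1,\dots,B_c$ and $A_0,A_1,\dots,A_c$. Wedge $A_0,B_1,\dots,B_c$ at a point $o$. For $i\ge1$, attach $A_i$ by one point to a point of $B_i$ lying in a different composant from $o$. Call the resulting continuum $X$. It is the wedge at $o$ of $L_0=A_0$ and the continua $L_i=B_i\cup A_i$. The preceding remarks show that:
\begin{enumerate}
\item each $L_i$ is circle-like, and so is each $A_0\cup B_i$;
\item for every $\e>0$ and every nonempty open subset $O$ of $A_i$, there is an $\e$-map of $L_i$ onto $[0,1]$ sending $o$ to $0$ and some point of $O$ to $1$.
\end{enumerate}

\smallskip
{\em The continuum $X$ is $(2c+1)$-$\{W\}$-like.} Let $\U$ be an open cover of $X$ with $|\U|\le2c+1$.

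Suppose first that some $A_i$ lies in a member of $\U$. Then the quotient map $X\to X/A_i$ is a $\U$-map. If $i=0$, the quotient is the wedge of $L_1,\dots,L_c$. If $i\ge1$, it is the wedge of $A_0\cup B_i$ and the $c-1$ continua $L_j$ with $j\ne0,i$. Since $r\ge1$, properties (1) and (2) show that the quotient is $\{W\}$-like in both cases. Composing, we get a $\U$-map of $X$ onto $W$.

Otherwise each of $A_0,\dots,A_c$ meets at least two members of $\U$. Since $2(c+1)>|\U|$, some $U\in\U$ meets both $A_i$ and $A_j$, where $i\ne j$. Using (2) with small $\e$, map $L_i$ and $L_j$ onto arcs so that the fibers over the far ends lie in $U$. Identify these two ends to form a circle. Map the other $c-1$ continua by $\e$-maps onto $r-1$ circles and $e$ arcs. Together these maps form a $\U$-map of $X$ onto $W$.

\smallskip
{\em The continuum $X$ is not $\K$-like.} Let $g$ be an $\e$-map of $X$ onto a graph $G'$, and put $C=g(B_1\cup\dots\cup B_c)$. If $\e$ is small, the sets $g(A_0),\dots,g(A_c)$ are pairwise disjoint, and none of them lies in the continuum $C$. Hence $G'\setminus C$ has at least $c+1$ components. In the graph $G'/C$, the closure of each component contains a cycle or an end point of $G'$, and these closures meet only at the point $C$. Since $\beta_1(G'/C)\le\beta_1(G')$, we get $c(G')\ge c+1$. So $G'\notin\K$.

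\section{Open Problems}\label{open}

Let $h_k$ be the largest value of $h(\K)$ over classes of acyclic continua of dimension $\le k$. We have proved that $h_1=4$ and
$$\tfrac13\exp(\sqrt{k-1}/16)<h_k<4^{k+1}.$$

\begin{problem}
Does $h_k$ grow exponentially?
\end{problem}

A triangulation of the torus $T^{2k+1}$ with $n$ vertices lifts to an $n$-labelled triangulation of $\IR^{2k+1}$ with uniformly bounded stars. The proof of Theorem~\ref{main} then gives $h_k\le n$. So a positive answer would imply that triangulated tori have exponentially many vertices. To our knowledge this is open. The best bounds for $T^d$ that we know are $\exp(\Omega(\sqrt d))$ from below \cite{FHMNV} and $2^{d+1}-1$ from above \cite{KL}.

Problem 1 of \cite{BKT} remains open for general families of graphs. For single graphs, Theorem~\ref{single} leaves the following question.

\begin{problem}
Is $h(\{G\})$ finite for every graph $G$? Is it equal to $6$ for the figure eight?
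\end{problem}

\end{document}
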